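\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\hOm}{\widehat\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

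\title{A classification of the Hodge filtrations of supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all filtrations on the cohomology of a smooth complex projective variety $X_0$ that occur as Hodge filtrations of smooth supervarieties with reduced variety $X_0$. Apart from multiplicativity and two evident bounds, the only constraint is Griffiths transversality with respect to the derivations of $\C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ be a connected smooth projective variety of dimension $n\ge1$ over $\C$, and set $H=\bigoplus_i H^i_{dR}(X_0)$. Every smooth supervariety $X$ with reduced variety $X_0$ has de Rham cohomology $H$ (see \cite[Theorem 1.1]{P}). So $H$ carries two Hodge filtrations, $F^pH(X)\sub F^pH(X_0)$, which agree when $X$ is projected but not in general. Polishchuk and Vaintrob \cite{PV} raised the problem of comparing them. Proving a conjecture of Kontsevich, they showed that $F^1H(X)\supset F^{m+1}H(X_0)$, where $m$ is the odd dimension of $X$, and they proposed a similar bound for the other steps.

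We allow $m$ to be arbitrary and find exactly which filtrations arise. The answer involves the operators $\nabla_\partial$ by which the derivations $\partial$ of the field $\C$ act on $H$ through the Gauss--Manin connection (see Sec.\ \ref{GM-sec}).

\medskip

\noindent
{\bf Theorem A}. {\it Let $H=G^0\supset G^1\supset\ldots$ be a filtration by graded subspaces. There exists a smooth supervariety $X$ with reduced variety $X_0$ and with $F^pH(X)=G^p$ for all $p$ if and only if the following conditions hold:
\begin{itemize}
\item[(G1)] $G^p\sub F^pH(X_0)$, and $G^p\supset H^i$ for $i\ge n+p$;
\item[(G2)] $G^p\cdot G^q\sub G^{p+q}$;
\item[(G3)] $\nabla_\partial G^p\sub G^{p-1}$ for every $p\ge1$ and every derivation $\partial$ of $\C$.
\end{itemize}}

\medskip

The necessity of these conditions is easy, and the work lies in constructing $X$. Condition (G3) is empty for $p=1$. For $p\ge2$ it makes the answer depend on the field of definition of $X_0$. For instance, we get the following criterion in the spirit of Belyi's theorem.

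\medskip

\noindent
{\bf Corollary B}. {\it Assume that $n\ge2$ and that the canonical bundle of $X_0$ is trivial. Then $X_0$ can be defined over $\overline\Q$ if and only if it is the reduced variety of a smooth supervariety $X$ with $F^{n-1}H^n(X)=F^nH^n(X)\neq0$.}

\medskip

The construction works over finitely generated fields, so it also gives a converse to Griffiths transversality.

\medskip

\noindent
{\bf Corollary C}. {\it Let $\mathcal X_0\to S$ be a smooth projective family with geometrically connected fibers, where $S$ is a smooth irreducible variety over a number field. Let $G$ be a filtration of the relative de Rham cohomology by graded algebraic subbundles, which satisfies {\rm (G1)}, {\rm (G2)} and Griffiths transversality. Then over a dense open subset of $S$, $G$ is the Hodge filtration of a smooth proper family of supervarieties with reduced family $\mathcal X_0$.}

\medskip

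The main difficulty is to move the classes of $G^p$ into the $p$th step of the Hodge filtration without moving any other classes. For $p\ge2$ the obstructions are cohomology classes of differential forms, and the universal way of killing them is not representable. In Sec.\ \ref{simp-sec} we carry it out in simplicial presheaves. The only side effects turn out to be products and Gauss--Manin derivatives. This computation is a derived algebraic relative of the theorem of Freed and Hopkins \cite{FH} on natural differential forms. In Sec.\ \ref{dg-sec} we replace a finite part of this presheaf by one dg algebra. In Sec.\ \ref{super-sec} we remove the negative degrees and the even variables from this algebra, and obtain $X$ as the quotient of a split supervariety by an odd vector field.

Several ideas in the last part come from elsewhere. The use of the deformation to the normal cone is taken from \cite{PV}, and the highly ramified base change that follows it is suggested by the pro-excision of Cuntz and Quillen \cite{CQ}. As in \cite{Ko}, we view a differential as an action of the odd additive group. The final quotient is modeled on Onishchik's non-split supermanifolds attached to closed $(1,1)$-forms \cite{O}. Our method gives no useful bound for the odd dimension of $X$, and we do not address the problem for a fixed $m$.

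\section{The necessary conditions and the setup}

\subsection{Gauss--Manin connection}\label{GM-sec}

Let $X$ be a smooth supervariety over a field $k$ of characteristic zero. Differential forms are taken over $k$ unless indicated otherwise. We write $\Om^{<p}=\Om^\bullet/\Om^{\ge p}$, so that $F^pH^i(X)$ is the kernel of $H^i_{dR}(X)\to H^i(X,\Om^{<p})$. Following Katz and Oda \cite{KO}, consider the exact sequence
$$0\to\Om^1_{k/\Q}\ot_k\Om^\bullet_X[-1]\to\Om^\bullet_{X/\Q}/(\Om^2_{k/\Q})\to\Om^\bullet_X\to0.$$
Contracting its connecting morphism with a derivation $\partial$ of $k$ gives the operator $\nabla_\partial$. Truncating the sequence gives compatible morphisms
\begin{equation}\label{GM-eq}
\nabla_\partial:\Om^{<p}\to\Om^{<p-1}
\end{equation}
in the $\Q$-linear derived category. The sequence is functorial in $X$.

\begin{lemma}\label{nec-lem}
The Hodge filtration of a smooth supervariety with reduced variety $X_0$ satisfies {\rm (G1)--(G3)}.
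\end{lemma}

\begin{proof}
Restriction to $X_0$ preserves the degree of forms, and $H^i(X,\Om^{<p})=0$ for $i\ge n+p$. This gives (G1). Multiplication of forms gives (G2), and \eqref{GM-eq} gives (G3).
\end{proof}

We will prove the converse in the following form.

\begin{theorem}\label{k-thm}
Let $k\sub\C$ be a finitely generated field, and let $X_0$ be a geometrically connected smooth projective variety over $k$. Let $G$ be a filtration of $H=H^\bullet_{dR}(X_0/k)$ satisfying {\rm (G1)}, {\rm (G2)}, and {\rm (G3)} for the derivations of $k$. Then $G$ is the Hodge filtration of a smooth supervariety over $k$ with reduced variety $X_0$.
\end{theorem}

From now on we fix such $k$, $X_0$ and $G$.

\subsection{An affine bundle}\label{Y-sec}

Let $L$ be a very ample line bundle on $X_0$, with a basis of sections $f_0,\ldots,f_e$, and let $U=\ker(\OO^{e+1}\to L)$. Set
$$E=(U\ot L^{-1})\oplus\OO\oplus(U^\vee)^{\oplus(e+1)},\qquad E'=L\oplus U.$$
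The splittings of $\OO^{e+1}\to L$ form a torsor under $U\ot L^{-1}$ whose total space is affine (Jouanolou's construction). Let $\pi:Y\to X_0$ be the induced $E$-torsor. Then $Y$ is affine, so exact sequences of vector bundles on it split. It follows that $\pi^*E$ and $\pi^*E'$ are trivial. The dg algebra
$$B=\Om^\bullet(Y)$$
has cohomology $H$.

Choose a basis of $G^p\cap H^i$ for each $p\ge1$ and each $i$. Below $\al$ runs through the disjoint union of these bases, and $(p,i)$ denotes the indices of $\al$. By (G1), $p\le\min(i,n)$. Represent $\al$ by a \v Cech cocycle $\check\al$ of $\Om^{\ge p}_{X_0}$ on a finite affine covering. Since $Y$ is affine, $\check\al$ is cohomologous, in the \v Cech complex of $\pi_*\Om_Y^{\ge p}$, to a closed form in $B^i$. We denote this form again by $\al$.

\section{A simplicial thickening}\label{simp-sec}

\subsection{Presheaves on the category of pairs}\label{presh-sec}

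Let $\PP$ be the category of pairs $T=(T,T_0)$, where $T$ is a smooth affine $k$-scheme and $T_0$ is a nonempty smooth closed subscheme, with ideal $I$. The de Rham complex $\Om(T)$ has the filtration $F$ by degree and the filtration
$$K^m\Om^j=I^{m-j}\Om^j,$$
where $I^l=\OO$ for $l\le0$. Note that $F^m\sub K^m$. Let $\hOm$ be the completion with respect to $K$.

For a complex $C$ with two such filtrations we set
$$\gr C=\gr_F\gr_KC,\qquad C_{r,N}=C/(F^r+K^N),$$
and we call the $K$-degree the {\it weight}. An {\it equivalence} is a map inducing a quasi-isomorphism on $\gr$. It is then a quasi-isomorphism on every $C_{r,N}$, and also on every $F^r\cap K^m$ if the complexes are complete. In this section tensor products of bifiltered complexes are derived and completed. Homotopy limits of commutative dg algebras are formed as commutative dg algebras, e.g., by the Thom--Whitney construction. The functor
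$$\gr\Om(T)=\Sym_{\OO/I}\bigl(I/I^2\oplus\Om^1_T|_{T_0}[-1]\bigr)$$
takes products in $\PP$ to tensor products over $k$.

For a bounded above complex $P$ of presheaves of $\Q$-vector spaces on $\PP$, consider the complete bifiltered complex
$$\Gamma(P)=\RHom(P,\hOm).$$
Resolve $P$ by direct sums of presheaves $\Q[T]$, $T\in\PP$, and let $P'$ run through the subcomplexes of the resolution formed by finitely many summands. In each degree and weight we get a pro-vector space
$$h(P)=\{H^\bullet(\gr\Gamma(P'))\}_{P'}.$$
This is a derived functor with values in the abelian category of pro-vector spaces. So it is independent of the resolution and has the usual long exact and spectral sequences. Since $\Q[T]\ot\Q[T']=\Q[T\times T']$, we also have the K\"unneth formula
$$h(P_1\ot_\Q P_2)=h(P_1)\ot_kh(P_2).$$

We call $P$ {\it tame} if $h(P)$ is isomorphic to a constant pro-space in each degree and weight. Constant pro-spaces are closed under kernels, cokernels and extensions \cite[Sec.\ 8.6]{KS}. Hence tameness is preserved by cones, direct summands and tensor products, and a bounded above complex with tame terms is tame. If $P$ is tame then $h(P)=H^\bullet(\gr\Gamma(P))$, because constant pro-spaces have no higher limits. In this case the pro-spaces $\{H^i(\Gamma(P')_{r,N})\}$ are constant as well. Therefore, for given $i,r,N$, the map
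\begin{equation}\label{finite-eq}
H^i(\Gamma(P)_{r,N})\to H^i(\Gamma(P')_{r,N})
\end{equation}
is injective for all sufficiently large $P'$.

\begin{lemma}\label{weight-lem}
(i) If $P(T,T)=0$ for all $T$, then $h(P)$ has weights $\ge1$.

\noindent
(ii) Let $\RR$ be a presheaf of commutative $\Q$-algebras, and let $\fa\sub\RR$ be an ideal with $\fa(T,T)=0$ for all $T$. Let $P$ be a bounded above complex of $\RR$-modules. If $h(P\ot^L_\RR\RR/\fa)$ has weights $\ge l$, then so does $h(P)$.
\end{lemma}

\begin{proof}
(i) The functor $P\mapsto P^\flat$, where $P^\flat(T,T_0)=P(T,T)$, is exact and takes $\Q[(T,T_0)]$ to $\Q[(T_0,T_0)]$. The weight zero part of $\gr\Om(T)$ is $\OO(T_0)$. So $h(P)$ and $h(P^\flat)$ agree in weight zero.

\noindent
(ii) Suppose that $h(P)$ has weights $\ge j$, where $j<l$. The bar complex, (i) and the K\"unneth formula show that $h(P\ot_\RR^L\fa)$ has weights $\ge j+1$. By the long exact sequence, so does $h(P)$.
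\end{proof}

Applying (ii) to $I\sub\OO$ and to the cone of the completion map, we see that the presheaves $I^a\Om^j$ have the same $h$ as their completions.

\begin{lemma}\label{group-lem}
Let $V$ be a tame presheaf with $V(T,T)=0$ for all $T$. Then the presheaf of group algebras $\Q[V]$ is tame, and the natural map of algebras $\Sym\Gamma(V)\to\Gamma(\Q[V])$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\fa\sub\Q[V]$ be the augmentation ideal. The map $[v]\mapsto\exp(v)$ identifies $\Q[V]/\fa^l$ with $\bigoplus_{j<l}\Sym^jV$. Furthermore, for $l\ge1$,
$$\operatorname{Tor}_j^{\Q[V]}(\fa^l,\Q)\simeq\ker\bigl({\textstyle\bigwedge}^jV\ot\Sym^lV\to{\textstyle\bigwedge}^{j-1}V\ot\Sym^{l+1}V\bigr).$$
Indeed, after passing to finitely generated subgroups and completing, this is the usual Koszul computation for a power of the maximal ideal in a power series ring. The right-hand side is a direct summand of $V^{\ot(l+j)}$. By Lemma \ref{weight-lem}, $h(\fa^l)$ has weights $\ge l$. So in weights $<l$ both assertions follow from the K\"unneth formula.
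\end{proof}

\subsection{Operations on relative forms}

Let $\Om_0$ be the presheaf $T\mapsto\Om(T_0)$, and set
$$\FF_p=\ker(\hOm^{<p}\to\Om_0^{<p}).$$
The inclusion $K^p\hOm/F^p\to\FF_p$ is a quasi-isomorphism, since $\Om/K^p\to\Om_0^{<p}$ is one by the filtered Poincar\'e lemma.

\begin{prop}\label{op-prop}
The terms of $\FF_p$ are tame, and $h(\FF_p)$ is finite-dimensional and concentrated in degrees $\ge0$. For $r\ge1$, the cohomology of $\RHom(\FF_p,\hOm^{<r})$ is concentrated in degree $0$ and is spanned over $k$ by the operators $\nabla_{\partial_1}\cdots\nabla_{\partial_l}$ with $0\le l\le p-r$.
\end{prop}

\begin{proof}
{\it Step 1.} The presheaves $\OO$ and $I$ are represented by $(\mathbb A^1,\mathbb A^1)$ and $(\mathbb A^1,0)$. Let $x$ and $y$ be the respective coordinates. We claim that $\OO$ and $I$ are tame and that
\begin{equation}\label{lin-eq}
\Gamma(\OO)\simeq\langle x,dx\rangle,\qquad\Gamma(I)\simeq\langle y,dy\rangle,
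\end{equation}
where $x$ has weight $0$ and the other three elements have weight $1$. As in \cite{Br}, we use Eilenberg--MacLane objects. The reduced rational chains of the $l$th Eilenberg--MacLane object of $\OO$ agree with $\OO[l]$ in homological degrees $<2l$. This object is a simplicial vector space, so its cohomology with coefficients in $\gr\Om$ is $\Sym(\langle x,dx\rangle[-l])$. Letting $l$ grow gives the claim for $\OO$. The case of $I$ is the same.

{\it Step 2.} Let $\RR$ be $\OO$ or $\OO/I$. By \eqref{lin-eq}, $h(\RR)$ is two-dimensional and $h(\RR/\Q)$ is one-dimensional, in degree $1$. The normalized Hochschild complex of $\RR$ over $\Q$ has terms $\RR\ot(\RR/\Q)^{\ot l}$. The Eulerian idempotents $e_l^{(j)}\in\Q[S_l]$ split it into summands quasi-isomorphic to $\Om^j_{\RR/\Q}[j]$, and $e^{(l)}_l$ is the antisymmetrizer \cite[Sec.\ 3.4, 4.5]{Lo}. By the K\"unneth formula, $S_l$ acts on $h$ of the $l$th term by the sign character. So only the $j$th term contributes to $h$ of the $j$th summand. Thus $\Om^j_{\RR/\Q}$ is tame, and
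$$h(\Om^j_{\RR/\Q})=h(\RR)\ot h(\RR/\Q)^{\ot j}$$
is two-dimensional, in degrees $j$ and $j+1$. For $\RR=\OO$ these two classes also have $F$-degrees $j$ and $j+1$. It follows that
\begin{equation}\label{abs-eq}
\Gamma(\Om^j_{\OO/\Q})\simeq\langle\omega,d\omega\rangle,
\end{equation}
where $\omega:\Om^j_{\OO/\Q}\to\hOm^j$ is the natural map.

Forms over $k$ have the finite Koszul resolution
\begin{equation}\label{Koszul-eq}
\ldots\to\Sym^2\Om^1_{k/\Q}\ot_k\Om^{j-2}_{\RR/\Q}\to\Om^1_{k/\Q}\ot_k\Om^{j-1}_{\RR/\Q}\to\Om^j_{\RR/\Q}\to\Om^j_{\RR/k}\to0.
\end{equation}
Since $\Om^1_{k/\Q}$ is finite-dimensional, $\Om^j$ and $\Om_0^j$ are tame, and their $h$ is finite-dimensional and lies in degrees $\ge j$. The bar complex for $I^{p-j}\Om^j=I^{p-j}\ot^L_\OO\Om^j$ shows that $h(I^{p-j}\Om^j)$ lies in degrees $\ge j$ as well. Since $\FF_p\simeq K^p\hOm/F^p$, the first sentence of the proposition follows.

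{\it Step 3.} If we forget $K$, the map $\Gamma(\OO)\to\Gamma(I)$ sends $x$ to $y$ and is a quasi-isomorphism on $\gr_F$. So $\gr_F\Gamma(\OO/I)$ is acyclic. By the K\"unneth formula, the same holds for $\OO/I\ot_\Q\Om^j_0$, and hence for its retract $\Om_0^j$. Therefore
$$\RHom(\FF_p,\hOm^{<r})\simeq\RHom(\Om^{<p},\hOm^{<r}).$$
By \eqref{abs-eq}, $\RHom(\Om^j_{\OO/\Q}[-j],\hOm^{<r})$ is $k$ for $j=r-1$ and is zero otherwise. By \eqref{Koszul-eq}, $\RHom(\Om^j[-j],\hOm^{<r})$ is then the dual of $\Sym^{j-r+1}\Om^1_{k/\Q}$, in degree $0$. Summing over $j<p$, we get a space in degree $0$ whose dimension equals that of the space of differential operators of order $\le p-r$ on $k$. Evaluated on the pair $(\operatorname{Spec}k,\operatorname{Spec}k)$, the operators $\nabla_{\partial_1}\cdots\nabla_{\partial_l}$ span all such differential operators. So they span our space.
\end{proof}

\subsection{Construction of the thickening}

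We give $B$ the filtrations $F^1B=0$ and $K^mB=B^{\ge m}$. Let $C$ be a bifiltered complex with a map $B\to C$, and let $N$ and $N'>n$ be integers. We say that $C$ is {\it $(N,N')$-adapted} if
\begin{itemize}
\item[(a)] every $\al$ becomes exact in $K^pC/(F^p+K^{N'})$;
\item[(b)] for $1\le r\le n+1$, the kernel of $H\to H^\bullet(C_{r,N})$ is contained in $G^r$.
\end{itemize}
For a map $C\to C'$ under $B$, condition (a) passes from $C$ to $C'$, and condition (b) passes from $C'$ to $C$. Both are invariant under equivalences.

For $T\in\PP$ with a morphism $T_0\to Y$, set $\Om(T;Y)=\Om(T)\ot B$. Here $F$ is the filtration by the degree along $T$, and $K$ is defined by the graph embedding $T_0\sub T\times Y$. The map $\Om(T)\to\Om(T;Y)$ is an equivalence. Indeed, the differential on $\gr\Om(T;Y)$ is the Koszul differential of the surjection from the conormal bundle of the graph to the pull-back of $\Om^1_Y$, and the kernel of this surjection is $I/I^2$.

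\begin{prop}\label{simp-prop}
There exist an integer $N$ and a simplicial object $T_\bullet$ of $\PP$, with a morphism $(T_\bullet)_0\to Y$, such that $\Tot\Om(T_\bullet;Y)$ is $(N,N')$-adapted for all $N'$.
\end{prop}

\begin{proof}
{\it Step 1. The base.} Consider the simplicial pair $Z_q=(Y^{q+1},Y)$, with the diagonal embedding. We have equivalences of bifiltered algebras
$$B\to\Tot\Om(Z_\bullet;Y)\leftarrow\Tot\Om(Z_\bullet).$$
For the first one we argue as in \cite{BdJ}. Filter out the Koszul differential in $\gr\Om(Z_\bullet;Y)$. What remains is $B$ tensored over $\OO(Y)$ with the symmetric and exterior algebras of the cosimplicial module $(\Om^1_Y)^{\oplus(\bullet+1)}$, and this module is contractible. Thus $\Gamma(\Q[Z_\bullet])\simeq B$. On cohomology this identification is the restriction to the diagonal, so it commutes with the operators $\nabla_\partial$.

{\it Step 2. Killing the obstructions.} Each $\al\in K^pB$ now defines a class in $\operatorname{Ext}^i(\Q[Z_\bullet],\FF_p)$. The complex $\mathcal E=\bigoplus_\al\FF_p[i]$ lies in degrees $\le-1$. The Dold--Kan correspondence gives a termwise split exact sequence of simplicial presheaves
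$$0\to V_\bullet\to V'_\bullet\to V''_\bullet\to0,$$
in which $V''_\bullet$ corresponds to $\mathcal E$, $V'_\bullet$ is acyclic, and all terms are finite sums of terms of the complexes $\FF_p$. Cocycles representing our classes define a map $Z_\bullet\to V''_\bullet$. Set
$$S_\bullet=Z_\bullet\times_{V''_\bullet}V'_\bullet.$$
By construction, the classes vanish on $S_\bullet$.

Since $S_q\simeq Z_q\times V_q$, Lemma \ref{group-lem} shows that $\Q[S_\bullet]$ is tame and that
$$\Gamma(\Q[Z_q])\ot_{\Sym\Gamma(V''_q)}\Sym\Gamma(V'_q)\to\Gamma(\Q[S_q])$$
is an equivalence. The left-hand side has a natural increasing filtration, finite in each weight, with quotients $\Gamma(\Q[Z_q])\ot\Sym^l\Gamma(V_q)$. So by the Eilenberg--Zilber theorem its formation commutes with totalization. We get
$$\Gamma(\Q[S_\bullet])\simeq B\ot_{\Sym\Gamma(\mathcal E)}k.$$

By Proposition \ref{op-prop} and homological perturbation, $\Gamma(\mathcal E)$ is equivalent to a finite-dimensional bifiltered complex $M=\bigoplus_\al M_\al$, with $M_\al$ in degrees $\ge i$. Represent the map to $B$ by a bifiltered chain map $\phi:M\to B$. Then $\Gamma(\Q[S_\bullet])$ is equivalent, under $B$, to the Koszul algebra
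$$C=B\ot\Sym(M[1]),\qquad d(v[1])=\phi(v)-(dv)[1].$$
By Proposition \ref{op-prop}, the image of $H^\bullet(M/F^r)$ in $H$ is spanned by the classes $\nabla_{\partial_1}\cdots\nabla_{\partial_l}\al$ with $l\le p-r$. Hence (G3) gives
\begin{equation}\label{image-eq}
\phi\bigl(H^\bullet(M/F^r)\bigr)\sub G^r\qquad\text{for } r\ge1.
\end{equation}
If $i=1$, then $\al$ is the pull-back of a global $1$-form on $X_0$. In this case, by \eqref{lin-eq}, we can take $M_\al=\langle y_\al,dy_\al\rangle$, with $y_\al$ in degree $1$, $\phi(y_\al)=\al$ and $\phi(dy_\al)=0$.

{\it Step 3. Condition {\rm (b)} for $C$.} We may extend scalars to $\C$. Let $\fb\sub C$ be the dg ideal generated by $\pi^*\Om^1_{X_0}$ and by the spaces $M_\al[1]$ with $i=1$. The only generators of $\Sym(M[1])$ that do not have positive degree are the $y_\al[1]$, and they lie in $\fb$. So for large $N$ we have $K^NC\sub\fb^{n+1}$ in degrees $\le2n$. It therefore suffices to show that a class of $H$ which vanishes in $C/(F^r+\fb^{n+1})$ lies in $G^r$.

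The algebra $B$, filtered by the powers of the ideal generated by $\pi^*\Om^1_{X_0}$, computes the de Rham complex of $X_0$ with its Hodge filtration. By the $\partial\bar\partial$-lemma, it is connected by filtered quasi-isomorphisms of commutative dg algebras to $H$, with zero differential and the classical Hodge filtration \cite[Sec.\ 6]{DGMS}. Transport $\phi:M/F^1\to B$ along this chain. This does not change the cohomology of $C/(F^r+\fb^{n+1})$, so we may replace $B$ by $H$.

Choose a homogeneous basis of $H$ adapted to $G$. By \eqref{image-eq}, the coordinate of $\phi$ along a basis vector in $G^{r-1}\setminus G^r$ is a functional on $M/F^r$ that vanishes on cocycles. So it factors through the differential of $M/F^r$. Thus $\phi=g\circ d$, where $g:M[1]\to H$ satisfies $g(F^r)\sub G^r$. We choose $g$ separately on each $M_\al$, and for $i=1$ we take $g(y_\al)=0$ and $g(dy_\al)=\al$. Then $g$ extends to a homomorphism of dg $H$-algebras
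$$H\ot\Sym(M[1])\to H.$$
It maps $F^r$ into $G^r$ by (G2), and it maps the $(n+1)$st step of the $\fb$-filtration into $F^{n+1}H(X_0)=0$. This proves (b).

{\it Step 4. Finiteness.} Replace $S_\bullet$ by a weakly equivalent simplicial presheaf built from cells $T\times\Delta^q$, $T\in\PP$. By \eqref{finite-eq}, condition (b) already holds for a finite cell subcomplex. Each term of this subcomplex is a finite coproduct of representable presheaves. Replacing these coproducts by disjoint unions of pairs, we get $T_\bullet\to Z_\bullet$. Condition (a) holds because the classes of Step 2 vanish on $S_\bullet$.
\end{proof}

We fix $N$ and $T_\bullet$ from now on.

\section{Passing to one dg algebra}\label{dg-sec}

\subsection{Cell resolutions}

A {\it $B$-pair} is a $\Z$-graded commutative dg $B$-algebra $R$ with a dg ideal $I$ containing the image of $B^{>0}$. Its relative de Rham complex $\Om_{R/B}$, with the total differential, has filtrations $F$ and $K$ defined as before. For example, $R=\OO(T)\ot B$ with $I=\ker(R\to\OO(T_0))$ gives $\Om_{R/B}=\Om(T;Y)$.

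A {\it cell pair} is obtained from $B$ by successively adjoining free variables of arbitrary degrees, the differential of each variable being a polynomial in the previous ones. Its ideal is required to be generated by $B^{>0}$ and some of the variables. The small object argument gives a functorial map from a cell pair $A(R)\to R$ which is a quasi-isomorphism on the algebras and on the ideals. Set $\LL\Om(R)=\Om_{A(R)/B}$.

The differentials of a cell algebra compute its cotangent complex \cite{Hi}. Hence, with $R_0=R/I$ and $\bar R=R\ot^L_B\OO(Y)$, we have
$$\gr\LL\Om(R)\simeq\Sym_{R_0}\bigl(\mathcal N\oplus\LL_{R/B}\ot^L_RR_0[-1]\bigr),$$
where $\mathcal N$ is an extension of $\LL_{R_0/\bar R}[-1]$ by $\Om^1_Y\ot R_0[-1]$. This has two consequences. First, $\gr\LL\Om$ commutes with inverting a cocycle of degree $0$. Second, $\LL\Om(R)\to\Om_{R/B}$ is an equivalence for $R=\OO(T)\ot B$, since $T$ and $T_0$ are smooth.

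\subsection{A mapping cylinder}

\begin{prop}\label{cell-prop}
For every $N'$ there is a cell pair $A$ with finitely many variables such that $\Om_{A/B}$ is $(N,N')$-adapted.
\end{prop}

\begin{proof}
Fix $q>2n+1$. For a nonempty subset $\sigma\sub\{0,\ldots,q\}$, let $T_\sigma$ be the value of $T_\bullet$ on the ordered set $\sigma$, and set $R_\sigma=\OO(T_\sigma)\ot B$. Set also $R_\emptyset=B$. Write $\check C$ for the alternating \v Cech complex of a diagram indexed by the nonempty $\sigma$. Then $\check C(\Om_{R_\sigma/B})$ computes the $q$th partial totalization of $\Om(T_\bullet;Y)$ \cite[Lemma 1.2.4.17]{Lu}. So it is adapted.

Consider the $B$-pair
$$R'=\bigoplus_{a\in\Z_{\ge0}^{q+1}}R_{\operatorname{supp}(a)}\,x^a,$$
whose ideal is the sum of the ideals of the summands. It is an algebra over $B[x]=B[x_0,\ldots,x_q]$. Let $x_\sigma=\prod_{j\in\sigma}x_j$. In $R'[x_\sigma^{-1}]$ the degrees in the variables outside $\sigma$ remain nonnegative. Hence the part of $\Om_{R'/B[x]}[x_\sigma^{-1}]$ of multidegree zero is $\Om_{R_\sigma/B}$, compatibly with both filtrations.

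Let $J$ be the de Rham complex of $k[x,x']/(\sum x_jx'_j-1)$ relative to $k[x]$, and set $R=R'\ot_{k[x]}J$. The Koszul complex of $x_0,\ldots,x_q$ is acyclic on $J$, hence on every dg $R$-module. So every dg $R$-module is quasi-isomorphic to the \v Cech complex of its localizations at the $x_\sigma$. In particular,
$$\LL\Om(R)\to\check C\bigl(\LL\Om(R[x_\sigma^{-1}])\bigr)$$
is an equivalence. Note also that $J[x_\sigma^{-1}]$ is homotopy equivalent to $k[x,x_\sigma^{-1}]$ as a complex of $k[x]$-modules. We thus have the following maps under $B$:
\begin{multline*}
\check C(\Om_{R_\sigma/B})\xleftarrow{\sim}\check C(\LL\Om(R_\sigma))\to\check C\bigl(\LL\Om(R[x_\sigma^{-1}])\bigr)\\
\to\check C\bigl(\Om_{R'/B[x]}[x_\sigma^{-1}]\ot_{k[x]}J\bigr)\xleftarrow{\sim}\check C\bigl(\Om_{R'/B[x]}[x_\sigma^{-1}]\bigr)\to\check C(\Om_{R_\sigma/B}),
\end{multline*}
where the last one is the projection to multidegree zero. The third term inherits (a) from the left and (b) from the right. So $\LL\Om(R)$ is adapted.

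Finally, condition (a) involves only finitely many variables of $A(R)$, and condition (b) passes to any cell subpair.
\end{proof}

\section{Construction of the supervariety}\label{super-sec}

\subsection{Models}

A {\it model} is a $\Z$-graded quasicoherent supercommutative $\OO_{X_0}$-algebra $A$, smooth over $k$, with an odd $k$-linear derivation $Q$ of degree $1$ such that $Q^2=0$. The parity need not be the degree modulo $2$. We view $\OO(Y)$-algebras as sheaves on $X_0$ via $\pi$. A {\it lift of $Q$} to a vector bundle $\mathcal W$ on $X_0$ is a structure of a dg $A$-module on $\mathcal W\ot A$. We denote its differential also by $Q$.

Signs in $\Om_A$ are governed by the total parity, with $d$ odd. Let $\iota_Q$ be the even $A$-linear derivation with $\iota_Q(df)=Qf$, and let $\Lie_Q=[\iota_Q,d]$. We equip $\Om_A$ with the total degree, the differential $D=d+\Lie_Q$, and the filtration $F$ by the degree of forms. There is a unique map of dg algebras
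$$\chi:\Om_{X_0}\to\Om_A$$
that extends the structure map on functions. If $A$ is an $\OO(Y)$-algebra, $\chi$ extends to $B$ in the same way. Set
$$G^r(A)=\ker\bigl(\chi:H\to H^\bullet(X_0,\Om_A/F^r)\bigr).$$

Let $\Gm$ act on $E'=L\oplus U$ with weights $0$ and $1$, and trivially on $E$. Set $N_1=N+2n+1$.

\begin{lemma}\label{model-lem}
There is a model $A$ with a $Q$-stable ideal $I$ that has the following properties.
\begin{itemize}
\item[(P1)] $A$ is a polynomial algebra in finitely many even and odd variables over $\bigwedge(\pi^*\VV)$, where $\VV$ is a vector bundle on $X_0$. The ideal $I$ is generated by $\VV$ and some of the variables, and $Q(\OO_Y)\sub I$.
\item[(P2)] $Q$ lifts to $E$ and to $E'$. There is a $\Gm$-action on $\VV$, and hence on $A$, for which $Q$ and both lifts are invariant.
\item[(P3)] For every $\al$ one has $\chi(\al)\equiv D\xi+\varepsilon\bmod F^p$, with $\xi\in I\Om_A$ and $\varepsilon\in I^{N_1}\Om_A$.
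\item[(P4)] For $1\le r\le n+1$, the kernel of $\chi:H\to H^\bullet((\Om_A)_{r,N})$ is contained in $G^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $A$ from Proposition \ref{cell-prop}, with $N'=N_1+n$. The dg $B$-module $\Om^1_B$ is contractible: a contraction is given by $d(Qf)\mapsto-df$ and $df\mapsto0$, for $f\in\OO(Y)$. Hence $\Om_A\to\Om_{A/B}$ is an equivalence. Its composition with $\chi$ is the structure map of $B$, so (P3) and (P4) hold.

Let $P\to Y$ be the principal bundle of pairs of frames in $\pi^*E$ and $\pi^*E'$, and let $B_1$ be the dg algebra of invariant forms on $P$. Replace $A$ by $A\ot_BB_1$, and add $B_1^{>0}$ to the ideal. A trivialization of $P$ gives a retraction $B_1\to B$, so (P3) and (P4) persist. The de Rham differential on equivariant vector-valued forms on $P$ gives the lifts in (P2), and $\Gm$ acts on $P$ through $E'$. Finally, $B_1$ is the exterior algebra of an iterated extension of the pull-backs of $\Om^1_{X_0}$, $E^\vee$, $\operatorname{End}E$ and $\operatorname{End}E'$. Since $Y$ is affine, these extensions split equivariantly. This gives (P1).
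\end{proof}

\subsection{Removing negative degrees}

We will replace $Q$ by $uQ$, where $u$ is an even element of degree $1$. To treat the classes $\al$ with $i=p$, we need $du$ to be a coboundary for the internal differential. The next lemma provides such an element. It is a relative of Gabber's nonzero nilpotents with vanishing differential (see \cite{MS}).

\begin{lemma}\label{u-lem}
There is a polynomial superalgebra $C$, whose variables have degree $0$ except for some odd variables of degree $1$, with the following data:
\begin{itemize}
\item an odd derivation $v$ of degree $1$ with $v^2=0$;
\item an even element $u\in C^1$ with $v(u)=0$, and an even $1$-form $\lambda$ with $\Lie_v\lambda=du$;
\item an even graded $k[u]$-linear map $\epsilon:C\to k[u]/(u^{2n+1})$ with $\epsilon(1)=1$ and $\epsilon\circ v=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take even variables $x_0,\ldots,x_5$ and odd variables $\vartheta_1,\vartheta_2,\vartheta_3$ of degree $0$, and an odd variable $\gamma$ of degree $1$. Set $\mu=x_0\cdots x_5$, $\Theta=\vartheta_1\vartheta_2\vartheta_3$ and $\Theta_j=\partial\Theta/\partial\vartheta_j$. Define
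$$(a_1,\ldots,a_5)=\gamma\cdot(\mu\Theta_1,\mu\Theta_2,\mu\Theta_3,\mu,-2),\qquad(b_1,\ldots,b_5)=(\mu\vartheta_1,\mu\vartheta_2,\mu\vartheta_3,\mu\Theta,\mu^2\Theta).$$
Then
$$\sum a_j\,db_j=\gamma\bigl((3+1-4)\mu\,d\mu\,\Theta+(1+1-2)\mu^2d\Theta\bigr)=0,\qquad\sum a_jb_j=2\gamma\mu^2\Theta.$$
Put
$$v=\sum a_j(x_j\partial_{x_j}-x_0\partial_{x_0}),\qquad u=\sum a_jb_j,\qquad\lambda=\sum b_j\frac{dx_j}{x_j}.$$
The form $\lambda$ is polynomial. Since $v$ kills all $a_j$ and $b_j$, we have $v^2=0$, $v(u)=0$ and $\Lie_v\lambda=\sum b_j\,da_j=du$. The torus $\{t_0\cdots t_5=1\}$ acts by rescaling the $x_j$ and commutes with $v$. The derivation $v$ vanishes on the invariants $k[\mu,\vartheta,\gamma]$. So the projection onto the invariants kills the image of $v$.

Now let $C$ be the tensor product of $2n$ copies of this algebra, and let $v$, $u$, $\lambda$ be the sums over the copies. Then $u^{2n}\ne0$ and $u^{2n+1}=0$. Since $k[u]/(u^{2n+1})$ is self-injective, it is a graded module retract of the algebra of invariants. This gives $\epsilon$.
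\end{proof}

\begin{lemma}\label{positive-lem}
In Lemma \ref{model-lem} one can arrange that all generators of $A$ have degree $0$, except for some odd variables of degree $1$ that do not lie in $I$.
\end{lemma}

\begin{proof}
Replace $A$ by $A\ot C$, with the grading coming from $C$ alone, the derivation $v+uQ$, and the ideal $I\ot C$. Properties (P1) and (P2) are clear. Note that
$$\Lie_{v+uQ}=\Lie_v+u\Lie_Q-du\,\iota_Q.$$

To check (P3), first treat $u$ as a variable. Consider the map $\rho:A\to A[u^{\pm1}]$, $f\mapsto u^{\deg f}f$, which intertwines $Q$ and $uQ$. On a form $\omega$ of internal degree $j$ it is given by
$$\rho(\omega)=u^j\omega+u^{j-1}du\,\iota(\omega),$$
where $\iota$ is the contraction with the grading vector field. We can assume that $\xi$ and $\varepsilon$ involve only forms of degree $<p$. Then $\varepsilon$ has internal degrees $\ge1$. The form $\xi$ has internal degrees $\ge0$, and its part of internal degree $0$ is a $(p-1)$-form. Hence $\rho(\varepsilon)$ is polynomial in $u$, and $\rho(\xi)=\xi'+u^{-1}du\,\kappa$, where $\xi'$ is polynomial in $u$ and $\kappa\in I\Om^{p-2}_A$. We obtain the polynomial identity
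$$\chi(\al)\equiv D\xi'-du\,\Lie_Q\kappa+\rho(\varepsilon)\mod F^p,$$
into which we can substitute $u\in C$. Since $\iota_Q$ commutes with $\Lie_Q$ and $\Lie_v\lambda=du$, a telescoping sum gives
$$du\,\Lie_Q\kappa=\Lie_{v+uQ}\sum_{l\ge0}\frac{\lambda^{l+1}}{(l+1)!}\,\iota_Q^l\Lie_Q\kappa.$$
The sum on the right is a $(p-1)$-form with coefficients in the ideal, so its de Rham differential lies in $F^p$. This proves (P3).

To check (P4), pass to forms relative to $C$ and apply $\epsilon$. We land in $\Om_A\ot k[u]/(u^{2n+1})$, with the differential $d+u\Lie_Q$. Keep only the terms $\omega u^j$ in which $\omega$ has internal degree $j$, and set $u=1$. In total degrees $\le2n$ this is a chain map to $\Om_A$ compatible with $F$, $K$ and $\chi$. So (P4) follows from (P4) for $A$.
\end{proof}

\subsection{Removing even variables}\label{odd-sec}

Let $A$ be as in Lemma \ref{positive-lem}. Define a second grading on $A$, the {\it order}, by giving order $1$ to the generators of $I$ and to the variables of degree $1$, and order $0$ to the other generators. Since $Q$ preserves $I$ and has degree $1$, we can write $Q=\sum_{l\ge1}Q_l$, where $Q_l$ raises the order by $l$. The same holds for the lifts of $Q$. Set $Q_t=\sum t^lQ_l$ on $A[t]$. The map
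$$\tau:A\to A[t],$$
which multiplies an element of order $l$ by $t^l$, intertwines $Q$ and $Q_t$. This is a deformation to the normal cone. We will substitute $t=s^c$ for a large integer $c$.

Let $\VV'$ be the sum of $\VV$ and the trivial bundle spanned by the odd variables. The even variables together with $Y$ form a torsor over $X_0$ under a bundle $\mathbb E$, which is the sum of $E$ and a trivial bundle. Choose sections of this torsor on the members of an affine covering, indexed by $a$. Then $A$ is locally the polynomial algebra over $\bigwedge\VV'$ in the components of the tautological section $z_a$ of $\mathbb E\ot A$, and $z_{a'}=z_a+g_{aa'}$ for some sections $g_{aa'}$ of $\mathbb E$.

Let $A'\sub A[s]$ be the subalgebra generated by $\bigwedge\VV'$, $s$ and the components of $y_a=sz_a$. It agrees with $A[s]$ after inverting $s$. Since $Q_t$ is divisible by $t=s^c$, for large $c$ the operator
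$$\wt Q=s^{-1}Q_t$$
preserves $A'$, $\mathbb E\ot A'$ and $E'\ot A'$.

Set $\nu=c(N+2n)-1$. Define $A''$ by adjoining to $\bigwedge\VV'$, for $j=1,\ldots,\nu$, odd variables $\theta_j$ and $\eta_j$ and the components of an odd tautological section $\zeta_{j,a}$ of $\mathbb E$. All of them have degree $0$, and the gluing is
$$\zeta_{j,a'}=\zeta_{j,a}+\eta_jg_{aa'}.$$
Thus $A''$ is the exterior algebra of a vector bundle on $X_0$. Define a map of $\bigwedge\VV'$-algebras $\varphi:A'\to A''$ by
$$\varphi(s)=\sum_j\theta_j\eta_j,\qquad\varphi(y_a)=\sum_j\theta_j\zeta_{j,a}.$$
On $\bigwedge\VV'$ and on the sections of $\mathbb E$ and $E'$, define $Q$ to be $\varphi\circ Q_t$. Extend it to $A''$ by
$$Q\theta_j=Q\eta_j=0,\qquad Q\zeta_{j,a}=-\eta_j\,\varphi(\wt Qy_a).$$
The last formula is an equality in $\mathbb E\ot A''$, which determines $Q$ on the components of $\zeta_{j,a}$. It is compatible with the gluing because $y_{a'}=y_a+sg_{aa'}$. It gives $Q\varphi(y_a)=\varphi(s\wt Qy_a)$, so $Q\varphi=\varphi Q_t$. Hence $Q^2\zeta_{j,a}=\eta_j\varphi(s\wt Q^2y_a)=0$. So $A''$ is a nonnegatively graded model, and it inherits the action of $\Gm$.

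\begin{prop}\label{odd-prop}
For large $c$, one has $G^r(A'')=G^r$ for $1\le r\le n+1$.
\end{prop}

\begin{proof}
Since $Q(\OO_Y)\sub I$, we have $\chi(\Om_Y^{\ge p})\sub F^p+I\Om_A$. So by Sec.\ \ref{Y-sec}, property (P3) also holds for $\check\al$, with a \v Cech cochain $\xi$ and the total differential. The cochains $\tau(\xi)$ and $\tau(\varepsilon)$ are divisible by $t$ and $t^{N_1}$, respectively. Their degrees in $z_a$ and $dz_a$ do not depend on $c$. Hence for large $c$ they lie in $\Om_{A'}$ and in $t^{N_1-1}\Om_{A'}=s^{\nu+1}\Om_{A'}$. As $\varphi(s)^{\nu+1}=0$, the cocycle $\chi(\check\al)$ is a coboundary for $\Om_{A''}/F^p$. Thus $G^r\sub G^r(A'')$.

For the converse, set $d\theta_j=d\eta_j=0$ in $\Om_{A''}$. The group $GL_\nu$ acts on the resulting complex, through the standard representation on the $\theta_j$ and through its dual on the $\eta_j$ and the $\zeta_{j,a}$. For a super vector space $W$, the Cauchy formula gives
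$$\Bigl({\textstyle\bigwedge}^l(k^\nu)\ot\Sym\bigl((k^\nu)^\vee\ot\Pi W\bigr)\Bigr)^{GL_\nu}\simeq\Sym^lW\qquad\text{for }l\le\nu.$$
Apply this locally, with $W$ spanned by $s$ and the components of $y_a$ and $dy_a$. It shows that $\varphi$ identifies the invariants with $\Om_{A'/k[s]}/(s,y_a,dy_a)^{\nu+1}$. Projecting onto the invariants and using $A'\sub A[s]$, we get a chain map
$$\Om_{A''}\to\Om_{A[s]/k[s]}/(t^{N+2n}).$$
Grade the target by giving degree $1$ to $s$ and degree $-cl$ to forms of order $l$. The differential preserves this grading. The map $\tau$ identifies the part of degree $0$ with the quotient of $\Om_A$ by the forms of order $\ge N+2n$. In total degrees $\le2n$, a form contains at most $2n$ factors that are variables of degree $1$ or their differentials. So in these degrees the forms of order $\ge N+2n$ lie in $K^N$. All our maps are compatible with $F$ and $\chi$. Since $Y$ is affine, (P4) now gives $G^r(A'')\sub G^r$.
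\end{proof}

\subsection{The quotient by an odd vector field}

Fix $A''$ as in Proposition \ref{odd-prop}. For $b\ge1$ set $E_b=(\Sym^bE')^{\oplus(e+1)}$. This bundle has the nowhere vanishing $\Gm$-invariant section $f=(f_0^b,\ldots,f_e^b)$, and the lifts of $Q$ and $\wt Q$ to $E'$ induce lifts to $E_b$. Let $\wt A$ be obtained from $A''$ by adjoining the components of odd tautological sections $\psi,\psi_1,\ldots,\psi_\nu$ of $E_b$. Extend $Q$ by
$$Q\psi=f+\sum_j\theta_j\psi_j,\qquad Q\psi_j=\eta_j\,\varphi(\wt Qf).$$
Then $Q^2=0$, since $Qf=\varphi(s\wt Qf)$ and $\wt Q^2=0$. We put no $\Z$-grading on $\wt A$. Define
$$\OO_X=\ker(Q:\wt A\to\wt A).$$

Since $f$ vanishes nowhere, locally some component $\psi'$ of $\psi$ has $Q\psi'$ invertible. Then $\sigma=\psi'/Q\psi'$ satisfies $Q\sigma=1$. Hence $\wt A=\OO_X[\sigma]$ and $\OO_X\simeq\wt A/(\psi')$ locally. This shows that $X$ is a smooth supervariety with reduced variety $X_0$.

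Let $w$ be an even variable. We view $A''[w]$ and $\wt A[w]$ as models graded by the degree in $w$, with the derivation $wQ$.

\begin{lemma}\label{quot-lem}
One has $F^rH(X)=G^r(\wt A[w])$ and $G^r(A''[w])=G^r(A'')$.
\end{lemma}

\begin{proof}
Locally $\Om_{\wt A[w]}=\Om_X\ot\Om_{k[\sigma,w]}$, and $\Lie_{wQ}$ sends $\sigma$ to $w$ and $d\sigma$ to $-dw$. So $\Om_X\to\Om_{\wt A[w]}$ is a filtered quasi-isomorphism. To compare it with $\chi$, pass to the quotient $\wt A\ot_{\OO_X}\OO_{X_0}$, which is locally $\OO_{X_0}[\sigma]$ and has even part $\OO_{X_0}$. There $\chi$ becomes the analogous quasi-isomorphism for $X_0$. So $\chi$ induces the inverse of the restriction isomorphism $H^\bullet_{dR}(X)\to H$. This proves the first equality.

The map of models $A''\to A''[w]$, $a\mapsto w^{\deg a}a$, has a filtered left inverse on de Rham complexes. Namely, set $dw=0$, keep the terms $\omega w^j$ in which $\omega$ has internal degree $j$, and set $w=1$. This proves the second equality.
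\end{proof}

\begin{lemma}\label{Serre-lem}
For large $b$, the subspaces $G^r(\wt A[w])$ and $G^r(A''[w])$ agree in degrees $i<n+r$, for $1\le r\le n+1$.
\end{lemma}

\begin{proof}
Consider the complex of sheaves
$$\KK=\bigl(\Om_{\wt A[w]}/\Om_{A''[w]}\bigr)^{\Gm}.$$
It is acyclic. Indeed, after filtering by the degree in $w$ the differential becomes $d$, and the Euler vector field of the new variables gives a contraction.

The new variables and their differentials span copies of
$$E_b^\vee=\bigoplus_j\bigl(L^{-b}\ot\Sym^j(L\ot U^\vee)\bigr)^{\oplus(e+1)},$$
where $\Gm$ acts on the $j$th summand with weight $-j$. The weights of $\Gm$ on $\Om_{A''[w]}$ in degrees $\le2n$ are bounded independently of $b$. So in these degrees the sum of the indices $j$ occurring in an invariant monomial is bounded independently of $b$. It follows that the terms of $\gr_F\KK$ of degree $\le2n$ have finite filtrations whose quotients are direct summands of bundles
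$$\mathcal W\ot L^{-bl},\qquad l\ge1,$$
where $\mathcal W$ belongs to a finite list that does not depend on $b$. By Serre vanishing and duality, for large $b$ these bundles have no cohomology below degree $n$.

Since $F^r\KK$ starts in degree $r$, we get
$$H^{i-1}(X_0,\KK/F^r)\simeq H^i(X_0,F^r\KK)=0\qquad\text{for } i<n+r.$$
In this range the map $H^i(X_0,\Om_{A''[w]}/F^r)\to H^i(X_0,\Om_{\wt A[w]}/F^r)$ is therefore injective on $\Gm$-invariants. The image of $\chi$ is invariant, so the assertion follows.
\end{proof}

\subsection{Proofs of Theorem \ref{k-thm}, of Theorem A and of the corollaries}

\begin{proof}[Proof of Theorem \ref{k-thm}]
Take $X$ as above, with $b$ large, and let $1\le r\le n+1$. By Proposition \ref{odd-prop} and Lemmas \ref{quot-lem} and \ref{Serre-lem}, $F^rH^i(X)=G^r\cap H^i$ for $i<n+r$. For $i\ge n+r$ both spaces equal $H^i$, because both filtrations satisfy (G1). For $r>n$ both filtrations vanish.
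\end{proof}

\begin{proof}[Proof of Theorem A]
Necessity is Lemma \ref{nec-lem}. Conversely, $X_0$ and $G$ are defined over a finitely generated field $k\sub\C$. Every derivation of $k$ extends to $\C$, so (G3) holds over $k$. Apply Theorem \ref{k-thm} and extend scalars.
\end{proof}

\begin{proof}[Proof of Corollary B]
Suppose that $X_0$ is defined over $\overline\Q$. Set
$$G^r=H^{n,0}\cdot H+H^{\ge n+r}\qquad\text{for }1\le r\le n,$$
and $G^r=0$ for $r>n$. These are ideals of $H$ with $G^1\cdot G^1=0$, and they satisfy (G1). They are defined over $\overline\Q$, so they are stable under all $\nabla_\partial$. Theorem A gives the required $X$.

Conversely, given $X$, condition (G3) shows that the line $H^{n,0}$ is stable under all $\nabla_\partial$. Hence the Kodaira--Spencer class of every $\partial$ vanishes in
$$H^1(X_0,T_{X_0})\simeq\operatorname{Hom}(H^{n,0},H^{n-1,1}).$$
In other words, every derivation of $\C$ lifts to $\OO_{X_0}$. By a theorem of Buium \cite{Bu} (see also \cite{Gi}), a projective variety over an algebraically closed field of characteristic zero descends to the field of common constants of the derivations that lift to it. In our case this field is $\overline\Q$.
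\end{proof}

\begin{proof}[Proof of Corollary C]
The function field of $S$ is finitely generated, and its derivations are the rational vector fields on $S$. Apply Theorem \ref{k-thm} to the generic fiber and spread out the resulting supervariety. After shrinking $S$, the direct images of the truncated relative de Rham complexes are locally free and commute with base change. The two filtrations agree at the generic point, so they agree on a dense open subset.
\end{proof}

\end{document}
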